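\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\mathit{data}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
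\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Self-improvement for double-phase systems]{A necessary and sufficient condition for self-improvement in parabolic double-phase systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the measurable coefficients $a(x)\ge0$ for which the parabolic double-phase equation has a scale-invariant reverse H\"older inequality for the gradient. The inequality holds if and only if the double-phase energy supports a Sobolev--Poincar\'e inequality, and it then extends to very weak solutions of all systems with the same growth. For coefficients depending on time, it suffices to impose the condition on almost every time slice. In particular, very weak solutions self-improve for Muckenhoupt coefficients, with no continuity and no bound on $q-p$.
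\end{abstract}

\maketitle

\section{Introduction}
This paper concerns parabolic systems modelled on
\begin{equation}\label{model}
u_t-\dv(|\na u|^{p-2}\na u+a(z)|\na u|^{q-2}\na u)=0,
\end{equation}
where $z=(x,t)\in\RR^{n+1}$, $n\ge2$ and $\frac{2n}{n+2}<p<q<\infty$. The coefficient is a nonnegative function in $L^1_{\loc}(\RR^{n+1})$. The question is for which $a$, $p$ and $q$ the integrability of the gradient improves by itself. We begin with what is known.

For $a\equiv0$, Kinnunen and Lewis proved higher integrability for weak solutions in \cite{KL1} and for very weak solutions in \cite{KL2}, using the intrinsic geometry of DiBenedetto \cite{DB}. The elliptic double-phase theory rests on a balance between the gap $q-p$ and the H\"older exponent of $a$, see \cite{ELM,CM} and, for very weak solutions, \cite{BBK}. The parabolic theory has followed the same line. Kim, Kinnunen and Moring \cite{KKM} obtained higher integrability for $p\ge2$ under the assumption
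\begin{equation}\label{gap}
a\in C^{\alpha,\alpha/2},\qquad q\le p+\frac{2\alpha}{n+2}.
\end{equation}
Kim and S\"arki\"o treated the singular case in \cite{KS1}. In \cite{KS2}, which is the starting point of the present paper, they showed that very weak solutions are weak solutions when $p>2$ and the inequality in \eqref{gap} is strict. They also point out that the correct range of $q$ remains to be understood.

H\"ast\"o and Ok \cite{HO} extended the result for weak solutions to generalized Orlicz growth, assuming that the energy density is pointwise comparable on intrinsic cylinders. Larger gaps are allowed for solutions that are known to be bounded or better integrable, see \cite{CGK,KOS,SS}, and no gap bound is needed for the model system if $a$ depends on time alone \cite{Oh}. In the elliptic case, continuity of the coefficient has recently been replaced by Muckenhoupt-type conditions \cite{ABD,ADKO,NT}. All these conditions are sufficient ones. Our aim is a condition that decides, for each individual coefficient, whether the reverse H\"older inequality holds.

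We now fix the setting. We consider systems
\begin{equation}\label{system}
u_t-\dv\mA(z,\na u)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F)
\end{equation}
for maps with values in $\RR^N$, in a bounded cylinder $\Om\times I$. Write
\[
H_\ka(z,s)=s^{p+\ka}+a(z)s^{q+\ka},\qquad H=H_0 .
\]
We assume that $H(z,|F|)$ is integrable and that $\mA$ is a Carath\'eodory field with
\begin{equation}\label{structure}
\mA(z,\xi)\cdot\xi\ge L_1H(z,|\xi|),\qquad |\mA(z,\xi)|\le L_2H_{-1}(z,|\xi|),
\end{equation}
where $0<L_1\le L_2<\infty$.

\begin{definition}\label{def_sol}
Let $0\le\ep<\min\{1,p-1\}$. A map $w\in (W^{1,1}_{\loc}\cap L^2_{\loc})(\Om,\RR^N)$ is \emph{$\ep$-approximable} at time $t$ if on every ball $B\Subset\Om$ it is the $L^1$-limit of Lipschitz maps $w_j$ with $\sup_j\int_BH_{-\ep}(x,t,|\na w_j|)\,dx<\infty$. A map
\[
u\in L^\infty(I;L^2(\Om,\RR^N))\cap L^1(I;W^{1,1}(\Om,\RR^N))
\]
is a \emph{very weak solution with deficit $\ep$} if $H_{-\ep}(z,|\na u|)$ is integrable, \eqref{system} holds in the sense of distributions, and $u(\cdot,t)$ is $\ep$-approximable at almost every time $t$. If $\ep=0$, we call $u$ a \emph{weak solution}.
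\end{definition}

Approximability says that almost every slice has finite relaxed energy. It is a purely qualitative requirement, and it holds automatically for the H\"older and Muckenhoupt coefficients in Corollary~\ref{cor_examples}.

Let $K\in(0,\infty]$. This number will bound the $L^\infty(I;L^2(\Om))$-norm of the solutions, and $K=\infty$ means that no bound is imposed. A pair consisting of a ball $B=B_r\subset\RR^n$ and a level $\la>0$ is \emph{admissible} if $\la^2r^{n+2}\le K^2$.

\begin{definition}\label{def_P}
Let $m,L\ge1$. The coefficient satisfies $P(m,L,K)$ if for almost every $t$, every admissible pair $(B,\la)$ and every Lipschitz function $f$,
\[
\int_{2B}H(x,t,|\na f|)\,dx\le\int_{2B}H(x,t,\la)\,dx
\quad\Longrightarrow\quad
\Big(\fint_B|f-f_B|^m\,dx\Big)^{\frac1m}\le Lr\la .
\]
\end{definition}

Given an admissible pair and times $t_0<t_1<t_2$, put
\[
Q=2B\times(t_0,t_2),\qquad Q^-=2B\times(t_0,t_1),\qquad Q^+=B\times(t_1,t_2).
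\]
For $\Theta\ge1$, we say that these cylinders are \emph{$\Theta$-intrinsic} if
\begin{equation}\label{intrinsic}
\Theta^{-1}r^{n+2}\la^2\le\iint_{Q^-}H(z,\la)\,dz\le\iint_QH(z,\la)\,dz\le\Theta r^{n+2}\la^2 .
\end{equation}
For $a\equiv0$ and bounded $\Theta$, this is the usual time scale $r^2\la^{2-p}$. The reverse H\"older inequality under study is
\begin{equation}\label{RH}
\iint_{Q^+}H_\ka(z,|\na u|)\,dz\le c\,\Theta^c\iint_QH_\ka(z,\la)\,dz .
\end{equation}
The power of $\Theta$ is the scaling deficit that is familiar from the parabolic $p$-Laplace system. Our main result is the following.

\begin{theorem}\label{main}
Let $a\in L^1_{\loc}(\RR^n)$ be nonnegative and independent of time, and let $K\in(0,\infty]$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $P(m,L,K)$ holds for some $m>2$ and $L\ge1$.
\item[(ii)] For all $N,L_1,L_2$ there exist $\ep>0$ and $c\ge1$ such that \eqref{RH} holds whenever $\ka\in[0,\ep]$, $\Theta\ge1$, the cylinders are $\Theta$-intrinsic, and $u$ is a very weak solution to \eqref{system} in $Q$ with deficit $\ep$, $\|u\|_{L^\infty L^2}\le K$ and
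\begin{equation}\label{hyp}
\iint_Q\big(\la^{\ep}H_{-\ep}(z,|\na u|)+\la^{-\ka}H_\ka(z,|F|)\big)\,dz\le\Theta\iint_QH(z,\la)\,dz .
\end{equation}
\item[(iii)] There exist $\ka>0$ and $c\ge1$ such that \eqref{RH} holds whenever $\Theta\ge1$, the cylinders are $\Theta$-intrinsic, and $u$ is a scalar weak solution to \eqref{model} in $Q$ with $\|u\|_{L^\infty L^2}\le K$ and
\[
\iint_QH(z,|\na u|)\,dz\le\Theta\iint_QH(z,\la)\,dz .
\]
\end{enumerate}
\end{theorem}

No continuity, boundedness or doubling property of $a$ is assumed. The sufficiency part requires nothing but measurability in time. Here and below,
\[
\data=(n,N,p,q,L_1,L_2,m,L).
\]

\begin{theorem}\label{suff}
Let $a\in L^1_{\loc}(\RR^{n+1})$ be nonnegative and satisfy $P(m,L,K)$.
\begin{enumerate}
\item[(a)] If $m>2$, then statement \textup{(ii)} of Theorem~\ref{main} holds with $\ep$ and $c$ depending only on $\data$.
\item[(b)] For any $m\ge1$ there exists $\ep=\ep(\data)>0$ with the following property. If $u$ is a very weak solution to \eqref{system} in $\Om\times I$ with deficit $\ep$ and $\|u\|_{L^\infty L^2}\le K$, and if $H_\ka(z,|F|)$ is integrable for some $\ka\in[0,\ep]$, then $H_\ka(z,|\na u|)\in L^1_{\loc}(\Om\times I)$.
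\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_examples}
Assume one of the following.
\begin{enumerate}
\item[(a)] The coefficient is bounded, $a(\cdot,t)$ is $\alpha$-H\"older continuous uniformly in $t$, and $q\le p+\frac{2\alpha}{n+2}$.
\item[(b)] The functions $a(\cdot,t)$ belong to the Muckenhoupt class $A_q$ uniformly in $t$.
\end{enumerate}
Then there exists $\ep>0$, independent of $u$ and $F$, with the following property. Let $u\in C(\overline I;L^2(\Om,\RR^N))\cap L^1(I;W^{1,1}(\Om,\RR^N))$ solve \eqref{system} in the sense of distributions. If $\ka\in[0,\ep]$ and $H_{-\ep}(z,|\na u|)+H_\ka(z,|F|)$ is integrable, then $H_\ka(z,|\na u|)\in L^1_{\loc}(\Om\times I)$.
\end{corollary}

For bounded $a$ we have $H_{-\ep}\le c(1+H^{1-\ep/q})$. Thus part (a) contains the self-improving property of \cite{KS2}. It adds the borderline exponent and the range $p\le2$, and it removes all regularity in time. In part (b) the coefficient may be discontinuous and unbounded, and $q-p$ is arbitrary. Theorem~\ref{main} also explains the range of $q$.

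\begin{corollary}\label{cor_range}
Consider coefficients that are independent of time.
\begin{enumerate}
\item[(a)] Let $K<\infty$ and $\alpha\in(0,1]$. The statements of Theorem~\ref{main} hold for every bounded $\alpha$-H\"older continuous coefficient if and only if $q\le p+\frac{2\alpha}{n+2}$.
\item[(b)] Let $K=\infty$ and $a\not\equiv0$. The statements hold if and only if $a$ has positive integral over every ball and, for some $m>2$ and $L\ge1$,
\begin{equation}\label{weighted}
\Big(\fint_B|f-f_B|^m\,dx\Big)^{\frac1m}\le Lr\bigg(\frac{\int_{2B}|\na f|^qa\,dx}{\int_{2B}a\,dx}\bigg)^{\frac1q}
\end{equation}
for all balls $B=B_r$ and Lipschitz functions $f$. In particular, their validity does not depend on $p$ and persists when $q$ increases.
\end{enumerate}
\end{corollary}

Theorem~\ref{main} has the same form as the characterization of the parabolic Harnack inequality by Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC}. For harmonic functions, Auscher and Coulhon \cite{AC} derived a gradient reverse H\"older inequality from doubling and a Poincar\'e inequality by means of the theorem of Keith and Zhong \cite{KZ}. See \cite{BF} for further relations between these inequalities in the linear case.

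There are three difficulties in the proof. First, the phase analysis of \cite{KKM,KS2} needs pointwise information on $a$, and a parabolic Whitney covering needs regularity in time. We truncate each time slice instead, by projecting it in $L^2$ onto the $\la$-Lipschitz maps. This projection was recently used by Agazzi et al.\ \cite{Aetal} in the proof of Iwaniec's conjecture, and the comparison with cones in Lemma~\ref{lem_good} is close to an argument there. We show that the projection leaves the function unchanged wherever its sharp maximal function is small. Since the projection is the gradient of a convex functional, the time derivative produces no error term. We then integrate over the levels, following Lewis \cite{Le}.

Second, the Poincar\'e inequality gives directly only a weak type estimate for the sharp maximal function. We improve it by averaging truncations over many levels. This idea is due to Keith and Zhong \cite{KZ}, and its maximal function form is from \cite{KKLV,KLVZ}. Here it is adapted to an energy for which every level carries a different measure.

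Third, the necessity has to be proved with no prior information on $a$. We run the flow for a short time and use \eqref{RH} to show that the $p$-phase then carries a negligible part of the energy. Its weight can therefore be doubled at a summable cost. After finitely many steps the classical Sobolev inequality applies.

Finally, we comment on the scope. Theorem~\ref{main} characterizes the scale-invariant estimate. It does not assert that a solution without higher integrability exists whenever (i) fails, and we prove necessity only for coefficients independent of time. The gain in \eqref{RH} is measured by a power of $|\na u|$. For $A_\infty$ coefficients, and for H\"older coefficients in the range \eqref{gap}, this is equivalent to the customary gain of a power of $H$, see Remark~\ref{rem_power}.

\section{Preliminaries and setup of the proof}

\subsection{Notation}
Balls are open, $\sigma B$ is the concentric dilate of $B$, and $f_B=\fint_Bf\,dx$. For $B=B_r$ we write
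\[
\mO(f,B)=\frac1r\fint_B|f-f_B|\,dx,\qquad \gamma=\frac{n+2}2 .
\]
H\"older's inequality gives
\begin{equation}\label{osc_L2}
\mO(f,B)\le cr^{-\gamma}\|f\|_{L^2(B)} .
\end{equation}
We abbreviate $H_\ka(g)=H_\ka(z,|g|)$. In statements about maps of $x$ alone, a time at which Definition~\ref{def_P} applies is fixed and omitted, and
\[
\mu_\la(E)=\int_EH(x,\la)\,dx .
\]
A standard mollifier in $x$, supported in $B_h(0)$, is denoted by $\psi_h$. The \emph{cutoff} for concentric balls $B_{r-d}\subset B_r$ is
\[
\eta=\zeta^{n+2},\qquad \zeta=\min\{1,d^{-1}\dist(\cdot,\RR^n\setminus B_r)\}.
\]

\subsection{Setup of the proof}
Until the end of Section~\ref{sec_RH} we assume $P(m,L,K)$ with some $m\ge1$. Constants $c$ depend only on $\data$, and $c_\de$ also on $\de$.

Let $0<\ep\le\frac12\min\{1,p-1\}$. We denote by $\mW_\ep$ the class of locally Lipschitz functions $\om:(0,\infty)\to(0,\infty)$ such that $s|\om'(s)|\le\ep\om(s)$ and $s^\ep\om(s)$ is constant for large $s$. Note that $s^\ep\om(s)$ is nondecreasing, hence bounded. Put $H^\om(z,s)=H(z,s)\om(s)$ and $H^\om(z,0)=0$. The choice $\om(s)=s^{-\ep}$ gives $H_{-\ep}$. For $\theta\ge1$ we have
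\begin{equation}\label{growth}
\begin{gathered}
\theta^pH(s)\le H(\theta s)\le\theta^qH(s),\qquad
\theta^{-\ep}\om(s)\le\om(\theta s)\le\theta^\ep\om(s),\\
\theta H^\om(s)\le H^\om(\theta s)\le\theta^{q+1}H^\om(s).
\end{gathered}
\end{equation}
For $\de\in(0,1]$ there is the Young inequality
\begin{equation}\label{young}
H_{-1}(s)\,\sigma\om(\sigma)\le\min\{\de H^\om(s)+c_\de H^\om(\sigma),\ c_\de H^\om(s)+\de H^\om(\sigma)\}.
\end{equation}
Indeed, the left-hand side is at most $\theta^{-1/2}H^\om(s)$ if $s\ge\theta\sigma$ and at most $\theta^{1-p}H^\om(\sigma)$ if $\sigma\ge\theta s$. Otherwise it is comparable to both $H^\om(s)$ and $H^\om(\sigma)$. None of the constants below depends on $\om$.

For $v\in L^1_{\loc}(\RR^n,\RR^N)$ we use the sharp maximal function and its level sets
\[
\mM v(x)=c_0\sup_{B\ni x}\mO(v,B),\qquad U_\la=\{\mM v>\la\}.
\]
The sets $U_\la$ are open, and they are bounded if $v$ has compact support. The constant $c_0=c_0(n,N)\ge1$ is chosen so large that Lemma~\ref{lem_good} holds and
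\begin{equation}\label{grad_M}
|\na v|\le\mM v\quad\text{a.e.\ for }v\in W^{1,1}_{\loc}.
\end{equation}
This is possible since Sobolev maps are $L^1$-differentiable almost everywhere. If $\mM v(y)<\infty$, then telescoping over dyadic radii shows that $v^*(y)=\lim_{r\to0}v_{B_r(y)}$ exists and
\begin{equation}\label{telescope}
\fint_{B_r(y)}|v-v^*(y)|\,dx\le c(n)\,r\sup_{0<\varrho\le r}\mO(v,B_\varrho(y)).
\end{equation}

\subsection{Auxiliary lemmas}
\begin{lemma}\label{lem_P}
Let $A\ge1$, $B=B_r$ and $\la r^\gamma\le AK$. For a Lipschitz map $f$, put $X=\mu_\la(2B)^{-1}\int_{2B}H(\na f)\,dx$. Then, with constants depending also on $A$,
\begin{gather}
\Big(\fint_B|f-f_B|^m\,dx\Big)^{\frac1m}\le cr\la\max\{X^{\frac1p},X^{\frac1q}\},\label{P1}\\
\mO(f,B)\ge\la/A\quad\Longrightarrow\quad\mu_\la(2B)\le c\int_{2B}H(\na f)\,dx,\label{P2}\\
\mu_\la(2B)\le c(r/\varrho)^c\mu_\la(B')\quad\text{for every ball $B'\subset2B$ of radius $\varrho$}.\label{doubling}
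\end{gather}
\end{lemma}

\begin{proof}
For \eqref{P1}, we may replace $\la$ by $\la/A$ and assume that the pair is admissible. If $X\le1$, apply Definition~\ref{def_P} to the components of $f$ at the level $X^{1/q}\la$. If $X>1$, apply it to the components of $X^{-1/p}f$ at the level $\la$. This proves \eqref{P1}, and \eqref{P2} follows. The choice $f=\la\dist(\cdot,\RR^n\setminus B)$ gives $\mu_\la(2B)\le c\mu_\la(B)$. Iterating this inequality on the dilates of $B'$ gives \eqref{doubling}.
\end{proof}

In every application, $A$ depends only on $\data$. We also use the elementary chaining inequality
\begin{equation}\label{chain}
\fint_{B_r}|f-f_{B_r}|^s\,dx\le c(n,s,\sigma)\sup_{B''}\fint_{B''}|f-f_{B''}|^s\,dx,\qquad s,\sigma\ge1,
\end{equation}
where $B''$ ranges over the balls of radius $r/(2\sigma)$ centered in $B_r$. It follows by comparing the averages over overlapping balls along segments in $B_r$.

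\begin{lemma}\label{lem_absorb}
Let $S\ge0$ be a bounded function on the subballs of a ball $D$, and let $\sigma\ge1$. Assume that
\begin{enumerate}
\item[(1)] $S(B')\le c_1\sup_{B''}S(B'')$ if $2B'\subset D$, where $B''$ ranges over the balls centered in $B'$ whose radius is $1/(2\sigma)$ times that of $B'$,
\item[(2)] $S(B')\le(2c_1)^{-1}S(\sigma B')+R$ if $\sigma B'\subset D$.
\end{enumerate}
Then $S(B')\le2c_1R$ whenever $2B'\subset D$.
\end{lemma}

\begin{proof}
Let $X=\sup\{S(B'):2B'\subset D\}$. The balls in (1) satisfy $2\sigma B''\subset2B'$. Hence $X\le\frac12X+c_1R$.
\end{proof}

The last lemma is standard, see \cite[Lemma 6.1]{Gi}.

\begin{lemma}\label{lem_iter}
Let $Y:[r,2r]\to[0,\infty)$ be bounded and $Z,\sigma>0$. If
\[
Y(r_1)\le\tfrac12Y(r_2)+\Big(\frac r{r_2-r_1}\Big)^\sigma Z\quad\text{for }r\le r_1<r_2\le2r,
\]
then $Y(r)\le c(\sigma)Z$.
\end{lemma}

\section{Caccioppoli inequality}
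The goal of this section is Proposition~\ref{caccioppoli}, an energy estimate at the improved exponent in terms of a single time slice of the solution.

\subsection{Lipschitz truncation}
Let $\mK_\la$ be the closed convex set of maps in $L^2(\RR^n,\RR^N)$ whose components are $\la$-Lipschitz. Let $P_\la$ be the nearest point projection onto $\mK_\la$. It acts componentwise, is nonexpansive, and satisfies
\begin{equation}\label{VI}
\int_{\RR^n}(v-P_\la v)\cdot(w-P_\la v)\,dx\le0\quad\text{for all }w\in\mK_\la .
\end{equation}
Moreover, $P_\la v\to v$ in $L^2$ as $\la\to\infty$. The choice $w=0$ and the Lipschitz bound give
\begin{equation}\label{proj_bounds}
\|P_\la v\|_2^2\le\int_{\RR^n}v\cdot P_\la v\,dx,\qquad
\|P_\la v\|_\infty^{n+2}\le c\la^n\|P_\la v\|_2^2 .
\end{equation}

\begin{lemma}\label{lem_good}
If $v\in L^2(\RR^n,\RR^N)$, then $P_\la v=v^*$ in $\RR^n\setminus U_\la$. If also $v\in W^{1,1}_{\loc}$, then $\na P_\la v=\na v$ almost everywhere in this set.
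\end{lemma}

\begin{proof}
We may assume that $v$ is scalar, that $\la=1$, and that the point in question is $0\notin U_1$. The function $W=P_1v-v^*(0)$ is bounded and $1$-Lipschitz. Suppose that $W(0)>0$; the other sign is symmetric. Let $x_1$ be a point of maximal modulus $r>0$ in the compact set $\{W\ge|x|/2\}$. Then $W(x_1)=r/2$, and $W(x)<|x|/2$ for $|x|>r$. Consequently
\[
g=(W-|x-x_1|)_+
\]
vanishes outside $B_{2r}(0)$, is at most $r/2$, and is at least $r/4$ in $B_{r/8}(x_1)$. The function $P_1v-g=\min\{P_1v,\,v^*(0)+|x-x_1|\}$ belongs to $\mK_1$. By \eqref{VI} and \eqref{telescope},
\[
c(n)^{-1}r^{n+2}\le\int g^2\,dx\le\int Wg\,dx\le\int(v-v^*(0))g\,dx\le c(n)c_0^{-1}r^{n+2}.
\]
This is impossible if $c_0$ is large. The second claim follows since the gradients of two Sobolev maps agree almost everywhere on the set where the maps agree.
\end{proof}

The functional
\[
J_\la(v)=\tfrac12\|v\|_2^2-\tfrac12\|v-P_\la v\|_2^2
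\]
is nonnegative and nondecreasing in $\la$. As for any closed convex set in a Hilbert space, it is continuously differentiable with gradient $P_\la v$. We always use the representative of a solution that is weakly continuous from $\overline I$ to $L^2$, and we write
\[
\mF=\mA(z,\na u)-|F|^{p-2}F-a|F|^{q-2}F .
\]
Thus $u_t=\dv\mF$ and $|\mF|\le c(H_{-1}(\na u)+H_{-1}(F))\in L^1(\Om\times I)$.

\begin{lemma}\label{lem_chain}
Let $u$ be a very weak solution, $u_0\in\RR^N$, and let $\eta$ be a Lipschitz function with compact support in $\Om$. For $v=\eta(u-u_0)$ and $t_1<t_2$ in $\overline I$,
\[
\int_{t_1}^{t_2}\!\!\int_\Om\mF\cdot\na(\eta P_\la v)\,dx\,dt=J_\la(v(t_1))-J_\la(v(t_2)).
\]
\end{lemma}

\begin{proof}
We have $v_t=\dv G-g$ in $\RR^n\times I$, where $G=\eta\mF$ and $g=\mF\na\eta$ are integrable. Denote convolution with $\psi_h$ by a subscript. Then $v_h$ is absolutely continuous with values in $L^2$, and the chain rule gives
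\[
J_\la(v_h(t_1))-J_\la(v_h(t_2))=\int_{t_1}^{t_2}\!\!\int_{\RR^n}(G_h\cdot\na P_\la v_h+g_h\cdot P_\la v_h)\,dx\,dt .
\]
By \eqref{proj_bounds}, the maps $P_\la v_h(t)$ are bounded in $W^{1,\infty}$ uniformly in $h$ and $t$. They converge to $P_\la v(t)$ in $L^2$, and hence weakly-$*$ in $W^{1,\infty}$. Since $G_h\to G$ and $g_h\to g$ in $L^1$, we may let $h\to0$.
\end{proof}

\subsection{Estimates on the bad set}
In this subsection $v\in(W^{1,1}\cap L^2)(\RR^n,\RR^N)$ and $\|v\|_2\le4K$. Put $d_\la=\dist(\cdot,\RR^n\setminus U_\la)$.

\begin{lemma}\label{lem_whitney}
If a ball $B$ is not contained in $U_\la$, then
\[
\int_B|v-P_\la v|\,dx\le c\la\int_{2B}d_\la\,dx .
\]
\end{lemma}

\begin{proof}
By the Vitali covering lemma there are disjoint balls $B_i$, with centers $x_i\in B\cap U_\la$ and radii $d_\la(x_i)/10$, such that the $5B_i$ cover $B\cap U_\la$. By the assumption, $B_i\subset2B$. Choose $y_i\notin U_\la$ with $|x_i-y_i|=d_\la(x_i)$. Then $P_\la v(y_i)=v^*(y_i)$ and $5B_i\subset B_{2d_\la(x_i)}(y_i)$. Thus \eqref{telescope} and the Lipschitz bound give
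\[
\int_{5B_i}|v-P_\la v|\,dx\le c\la\, d_\la(x_i)^{n+1}\le c\la\int_{B_i}d_\la\,dx .
\]
Summing over $i$ and using Lemma~\ref{lem_good} proves the claim.
\end{proof}

\begin{lemma}\label{lem_key}
Let $k\ge1$ be an integer and $0<\la\le c_0\mO(v,B)$. With $\la_j=2^j\la$ and a constant independent of $k$,
\[
\mu_\la(B)\le c\bigg(k^{-p}\sum_{j=k}^{2k-1}\mu_{\la_j}(7B\cap U_{\la_j})+\int_{7B\setminus U_{\la_{2k}}}H(\na v)\,dx\bigg).
\]
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B$ and $R$ the quantity in parentheses. By \eqref{osc_L2} we have $\la r^\gamma\le cK$, so Lemma~\ref{lem_P} applies at the level $\la$ to all balls of radius at most $cr$. By \eqref{growth},
\begin{equation}\label{key1}
\mu_\la(B\cap U_{\la_k})\le2^{-kp}\mu_{\la_k}(B\cap U_{\la_k})\le R .
\end{equation}
Hence we may assume that $B\not\subset U_{\la_k}$. Define the Lipschitz maps
\[
h=\frac1k\sum_{j=k}^{2k-1}P_{\la_j}v,\qquad b=\frac1k\sum_{j=k}^{2k-1}\la_jd_{\la_j}.
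\]
By Lemma~\ref{lem_good}, almost everywhere
\[
|\na h|+|\na b|\le|\na v|\chi_{\RR^n\setminus U_{\la_{2k}}}+\frac ck\sum_{j=k}^{2k-1}\la_j\chi_{U_{\la_j}} .
\]
The last sum is at most twice its largest term. Therefore \eqref{growth} gives
\begin{equation}\label{key2}
\int_{7B}\big(H(\na h)+H(\na b)\big)\,dx\le cR .
\end{equation}
On the other hand, Lemma~\ref{lem_whitney} implies
\[
\la/c_0\le\mO(v,B)\le\mO(h,B)+cr^{-1}b_{2B}.
\]
If $\mO(h,B)\ge\la/(2c_0)$, the claim follows from \eqref{P2} and \eqref{key2}.

Otherwise $b_{2B}\ge r\la/c$. Let $x\in B\setminus U_{\la_k}$. Since $b\ge0$, $b(x)=0$ and $2B\subset B_{3r}(x)$, inequality \eqref{telescope} yields a ball $B^x$ centered at $x$, of radius at most $3r$, with $\mO(b,B^x)\ge\la/c$. By \eqref{P2},
\[
\mu_\la(2B^x)\le c\int_{2B^x}H(\na b)\,dy,\qquad 2B^x\subset7B .
\]
The Vitali lemma for the balls $2B^x$, together with \eqref{doubling} and \eqref{key2}, gives $\mu_\la(B\setminus U_{\la_k})\le cR$. We combine this with \eqref{key1}.
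\end{proof}

\subsection{Time-slice estimate}
\begin{proposition}\label{prop_max}
There exists $\ep_0=\ep_0(\data)>0$ with the following property. Let $\ep\le\ep_0$ and $\om\in\mW_\ep$. Suppose that $v\in (W^{1,1}\cap L^2)(\RR^n,\RR^N)$ has compact support, $\|v\|_2\le4K$, and $H^\om(\mM v)$ is locally integrable. Then
\[
\int_{\RR^n}H^\om(\mM v)\,dx\le c\int_{\RR^n}H^\om(\na v)\,dx .
\]
\end{proposition}

\begin{proof}
We may assume that $v\ne0$. Put $e(\la)=\mu_\la(U_\la)$. The set $U_\la$ is a union of balls $B$ of bounded radii with $c_0\mO(v,B)>\la$. Each of them satisfies $7B\subset U_{\la/c}$, because $\mO(v,B)\le c\mO(v,7B)$. We apply the Vitali lemma to the balls $7B$ and use \eqref{doubling} and Lemma~\ref{lem_key}. This gives
\[
e(\la)\le ck^{-p}\sum_{j=k}^{2k-1}e(2^j\la)+c\int_{\{\la/c<\mM v\le4^k\la\}}H(\na v)\,dx .
\]
Fix $k$ with $2ck^{1-p}\le\frac12$, and then $\ep_0$ with $4^{k\ep_0}\le2$. For $\la_0>0$ we have
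\[
X:=\int_{\la_0}^\infty e(\la)\om(\la)\frac{d\la}\la\le\int_{U_{\la_0}}H^\om(\mM v)\,dx<\infty,
\qquad
\int_{\la_0}^\infty e(2^j\la)\om(\la)\frac{d\la}\la\le2X
\]
for $k\le j<2k$. Integrate the inequality for $e$ over $(\la_0,\infty)$ against $\om(\la)\,d\la/\la$, absorb the sum, and let $\la_0\to0$. By Fubini's theorem and \eqref{growth},
\[
\int H^\om(\mM v)\,dx\le c\int_0^\infty e(\la)\om(\la)\frac{d\la}\la\le c\int H(\na v)\om(\mM v)\,dx .
\]
The last integral is finite by \eqref{grad_M}, since $v$ has compact support. By distinguishing whether $|\na v|\le\de\mM v$ or not, we find
\[
H(\na v)\om(\mM v)\le\de H^\om(\mM v)+\de^{-1}H^\om(\na v).
\]
A small choice of $\de$ finishes the proof.
\end{proof}

To localize the estimate, we use a weak norm that is controlled directly by the equation.

\begin{lemma}\label{lem_slice}
Let $\ep\le\ep_0$, $\om\in\mW_\ep$, and let $\eta$ be the cutoff for $B_{r-d}\subset B_r\Subset\Om$. Let $w$ be $\ep$-approximable in $\Om$ with $\|w\|_{L^2(B_r)}\le2K$. Suppose that $\La>0$ and
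\begin{equation}\label{weak_norm}
\Big|\int w\cdot\varphi\,dx\Big|\le d^{n+2}\La\|\na\varphi\|_\infty
\end{equation}
for all Lipschitz maps $\varphi$ vanishing outside $B_r$. Then $v=\eta w$ satisfies
\begin{gather}
|w||\na\eta|\le\de\mM v+c_\de\La\quad\text{a.e., for every }\de\in(0,1],\label{slice1}\\
\int_{\RR^n}H^\om(\mM v)\,dx\le c\int_{B_r}\big(H^\om(\na w)+H^\om(\La)\big)\,dx,\label{slice2}
\end{gather}
and the left-hand side of \eqref{slice2} is finite. Condition \eqref{weak_norm} always holds if $\La\ge rd^{-n-2}\|w\|_{L^1(B_r)}$.
\end{lemma}

\begin{proof}
The last statement is clear. Let $x\in B_r$ be a Lebesgue point of $v$ and put $h=\de d\zeta(x)$. In $B_h(x)$ we have $\zeta\le2\zeta(x)$, so the gradient of $\eta\,\psi_h(x-\cdot)$ is bounded by $c\zeta(x)^{n+2}h^{-n-1}$. By \eqref{telescope} and \eqref{weak_norm},
\[
|v(x)|\le ch\mM v(x)+|\psi_h*v(x)|\le cd\zeta(x)\big(\de\mM v(x)+\de^{-n-1}\La\big).
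\]
Since $|w||\na\eta|\le(n+2)|v|/(d\zeta)$, this proves \eqref{slice1} after renaming $\de$.

If $H^\om(\mM v)$ is locally integrable, then \eqref{slice2} follows from Proposition~\ref{prop_max} and \eqref{slice1} by absorption. In particular, it holds for Lipschitz maps $w$, even if only $\|w\|_{L^2(B_r)}\le4K$.

It remains to check the integrability in general. Take $w_j$ as in Definition~\ref{def_sol}. Truncating the components does not increase the gradients, so by a diagonal argument we may assume that $w_j\to w$ in $L^2(B_r)$. The Lipschitz case and the boundedness of $s^\ep\om(s)$ show that $\int H^\om(\mM(\eta w_j))\,dx$ stays bounded. Since $\mM v\le\liminf_j\mM(\eta w_j)$, Fatou's lemma concludes the proof.
\end{proof}

\subsection{Proof of the Caccioppoli inequality}
Let $B=B_r$ and $\La,\beta>0$. We say that $w\in L^2(2B,\RR^N)$ is \emph{$(\La,\beta)$-regular} on $2B$ if for every $s\ge\La$ there is a Lipschitz map $w_s$ on $2B$ with
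\begin{equation}\label{regular}
|\na w_s|+\frac{|w_s|}r\le s,\qquad \int_{2B}|w-w_s|^2\,dx\le r^{n+2}\La^2\Big(\frac\La s\Big)^\beta .
\end{equation}
This property persists when $\La$ increases, and it implies $\|w\|_{L^2(2B)}\le cr^\gamma\La$.

\begin{proposition}\label{caccioppoli}
There exists $\ep_1=\ep_1(\data)>0$ with the following property. Let $0<\ep\le\min\{\ep_1,\beta/2\}$ and $\ka\in[0,\ep]$. Let $u$ be a very weak solution in $\Om\times I$ with deficit $\ep$ and $\|u\|_{L^\infty L^2}\le K$. Let $B=B_r$ with $2B\Subset\Om$, let $t_1<t_2$ be in $\overline I$, and let $u_0\in\RR^N$ satisfy $|u_0|^2|2B|\le K^2$. Suppose that $u(t_1)-u_0$ is $(\La,\beta)$-regular on $2B$ and
\begin{equation}\label{flux}
\int_{t_1}^{t_2}\!\!\int_{2B}|\mF|\,dx\,dt\le r^{n+2}\La .
\end{equation}
Then
\[
\int_{t_1}^{t_2}\!\!\int_BH_\ka(\na u)\,dx\,dt\le c\int_{t_1}^{t_2}\!\!\int_{2B}\big(H_\ka(F)+H_\ka(\La)\big)\,dx\,dt+cr^{n+2}\La^{2+\ka}.
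\]
\end{proposition}

\begin{proof}
Let $Z$ be the right-hand side with $c=1$; we may assume that it is finite. All time integrals below are over $(t_1,t_2)$. For $\ell>0$ put
\[
\om(s)=\min\{s^\ka,\ell^{\ka+\ep}s^{-\ep}\}\in\mW_\ep,\qquad Y(\varrho)=\iint_{B_\varrho}H^\om(\na u)\,dz<\infty .
\]
Fix $r\le r_1<r_2\le2r$ and $d=r_2-r_1$. Let $\eta$ be the cutoff for $B_{r_1}\subset B_{r_2}$, and put $w=u-u_0$ and $v=\eta w$. By the equation, \eqref{flux} and the $L^2$-bound for $w(t_1)$, every slice $w(t)$ with $t_1\le t\le t_2$ satisfies \eqref{weak_norm} in $B_{r_2}$ with $\La$ replaced by
\[
\La_1=c(r/d)^{n+2}\La,
\]
where we take $c\ge n+3$. Hence Lemma~\ref{lem_slice} applies for almost every $t$. Put $M=\max\{\mM v,\La_1\}$, the maximal function being taken on each slice.

\emph{Step 1: the test function.} Let $\la\ge\La_1$ and $X=\|P_\la v(t)\|_\infty/d$. By \eqref{proj_bounds} and \eqref{weak_norm} with $\varphi=\eta P_\la v(t)$, we have $X^{n+2}\le c\La_1\la^n(\la+X)$. Thus $X\le c\la$, and so
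\[
|\na(\eta P_\la v)|\le c\la .
\]
By Lemma~\ref{lem_good} and Fubini's theorem, for almost every $z$ and almost every $\la\ge M(z)$,
\[
\na(\eta P_\la v)=\na(\eta v)=\eta^2\na u+2\eta\,w\otimes\na\eta .
\]
By \eqref{grad_M} and \eqref{slice1}, both terms on the right are bounded by $cM$. Define
\[
\Xi=-\int_{\La_1}^\infty\om'(\la)\na(\eta P_\la v)\,d\la .
\]
We split the integral at $M$. Since $\int_0^M\la|\om'(\la)|\,d\la\le2\ep M\om(M)$, inequality \eqref{slice1} gives
\begin{equation}\label{Xi}
|\Xi-\om(M)\eta^2\na u|\le\big(c(\ep+\de)M+c_\de\La_1\big)\om(M).
\end{equation}
The integral of the absolute value in the definition of $\Xi$ is at most $C M\om(M)$, where $C$ may depend on $\ell/\La_1$. Moreover, $|\mF|M\om(M)$ is integrable over $B_{r_2}\times(t_1,t_2)$ by \eqref{young} and \eqref{slice2}. We may therefore integrate Lemma~\ref{lem_chain} in $\la$ and obtain
\begin{equation}\label{energy}
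\iint\mF\cdot\Xi\,dz=J(v(t_1))-J(v(t_2)),\qquad J=-\int_{\La_1}^\infty\om'(\la)J_\la\,d\la .
\end{equation}

\emph{Step 2: the time terms.} The function $\la\mapsto J_\la$ is nonnegative, nondecreasing and bounded, and $-\om'$ has positive integral over every half-line $(s,\infty)$. Hence $J\ge0$. For $\la\ge\La_1$, let $w_s$ be the map in \eqref{regular} for $w(t_1)$ and $s=\la\La/\La_1$. Then $|\na(\eta w_s)|\le(n+3)rs/d\le\la$, so $\eta w_s\in\mK_\la$ and
\[
\|v(t_1)-P_\la v(t_1)\|_2^2\le r^{n+2}\La^2(\La_1/\la)^\beta .
\]
Since $\om'(\la)\le\ka\la^{\ka-1}$ and $\ka\le\beta/2$, it follows that
\[
2J(v(t_1))=\om(\La_1)\|v(t_1)\|_2^2+\int_{\La_1}^\infty\om'(\la)\|v(t_1)-P_\la v(t_1)\|_2^2\,d\la\le cr^{n+2}\La^2\La_1^\ka .
\]

\emph{Step 3: absorption.} By distinguishing whether $c_\de\La_1\le\de M$ or not, we have
\[
c_\de\La_1\om(M)\le\de M\om(M)+c'_\de\La_1\om(\La_1).
\]
We insert this and \eqref{Xi} into \eqref{energy} and use \eqref{structure}, $\eta^2|\na u|\le cM$ and Step 2. This gives
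\begin{align*}
\iint\eta^2H(\na u)\om(M)\,dz
&\le cr^{n+2}\La^2\La_1^\ka+c_\de\iint_{B_{r_2}}H_{-1}(F)M\om(M)\,dz\\
&\quad+\iint_{B_{r_2}}H_{-1}(\na u)\big(c(\ep+\de)M\om(M)+c_\de\La_1\om(\La_1)\big)\,dz .
\end{align*}
In $B_{r_1}$ we have $|\na u|\le M$. If $|\na u|\ge2^{-1/\ep}M$, then $\om(|\na u|)\le2\om(M)$. Otherwise $H^\om(\na u)\le2^{-1/\ep}H^\om(M)$. In both cases
\[
H^\om(\na u)\le2H(\na u)\om(M)+\ep H^\om(M).
\]
Together with \eqref{young} and $\om(s)\le s^\ka$, we arrive at
\[
Y(r_1)\le c(\ep+\de)\iint_{B_{r_2}}\big(H^\om(\na u)+H^\om(M)\big)\,dz+c_\de(r/d)^cZ .
\]
By \eqref{slice2}, the integral is at most $cY(r_2)+c(r/d)^cZ$. Choose $\de$ and $\ep_1\le\ep_0$ so small that the resulting coefficient of $Y(r_2)$ is at most $\frac12$. Lemma~\ref{lem_iter} gives $Y(r)\le cZ$, and we let $\ell\to\infty$ by monotone convergence.
\end{proof}

\section{Reverse H\"older inequality}\label{sec_RH}
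To apply Proposition~\ref{caccioppoli} we need one regular time slice. For a scale-invariant result, its regularity has to be estimated by the energy with deficit.

\subsection{Self-improvement of the Poincar\'e inequality}
The next lemma is a double-phase version of the Keith--Zhong theorem.

\begin{lemma}\label{lem_KZ}
There exists $\ep_2=\ep_2(\data)\in(0,\ep_0]$ such that if $0<\ep\le\ep_2$, $w$ is $\ep$-approximable in $\Om$, $\|w\|_{L^2(\Om)}\le2K$ and $2B\Subset\Om$, then
\[
\int_BH_{-\ep}(\mO(w,B))\,dx\le c\int_{2B}H_{-\ep}(\na w)\,dx .
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem_absorb} with $D=2B$, $\sigma=14$ and
\[
S(B')=\int_{B'}H_{-\ep}(\mO(w,B'))\,dx .
\]
If $\eta$ is a cutoff that equals one in $D$, then $\mO(w,B')\le\mM(\eta w)$ in $B'$. Hence $S$ is bounded by Lemma~\ref{lem_slice}. Condition (1) holds with $c_1=c_1(\data)$ by \eqref{chain} and \eqref{doubling}. The latter applies at the level $\mO(w,B')$ because of \eqref{osc_L2}.

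Let $14B'\subset D$ and $\la=\mO(w,B')>0$. Put $v=\eta(w-w_{14B'})$, where $\eta$ is now the cutoff for $7B'\subset14B'$. Lemma~\ref{lem_slice} with $\La=c\mO(w,14B')$ gives
\[
\int_{\RR^n}H_{-\ep}(\mM v)\,dx\le cS(14B')+c\int_DH_{-\ep}(\na w)\,dx .
\]
We multiply the inequality of Lemma~\ref{lem_key} for $B'$ by $\la^{-\ep}$. Suppose that $4^{k\ep}\le2$. Then
\[
\la^{-\ep}\mu_{\la_j}(U_{\la_j})\le2\int_{\RR^n} H_{-\ep}(\mM v)\,dx\quad\text{for }j<2k,
\]
and $\la^{-\ep}H(\na v)\le2H_{-\ep}(\na w)$ in $7B'\setminus U_{\la_{2k}}$ by \eqref{grad_M}. Therefore
\[
S(B')\le ck^{1-p}S(14B')+c\int_DH_{-\ep}(\na w)\,dx .
\]
This is condition (2) if we first choose $k$ large and then $\ep_2$ small.
\end{proof}

\subsection{The initial slice}
\begin{lemma}\label{lem_initial}
Assume that $m>2$. There exists $\beta=\beta(\data)\in(0,\ep_2)$ with the following property. Let $0<\ep\le\beta/2$, let $(B,\la)$ be admissible with $8B\Subset\Om$, and let $w$ be $\ep$-approximable in $\Om$ with $\|w\|_{L^2(\Om)}\le K$. If $\Theta\ge1$ and
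\[
\la^\ep\int_{8B}H_{-\ep}(\na w)\,dx\le\Theta\mu_\la(B),
\]
then $w-w_{4B}$ is $(c\Theta^q\la,\beta)$-regular on $2B$.
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B$. Lemma~\ref{lem_KZ} gives $\mO(w,4B)\le c\Theta\la$. Put $v=\eta(w-w_{4B})$, where $\eta$ is the cutoff for $2B\subset4B$. Then $\|v\|_2\le K$ and $\|v\|_1\le c\Theta r^{n+1}\la$. By Lemma~\ref{lem_slice} and \eqref{doubling},
\begin{equation}\label{init1}
\mu_s(U_s)\le s^\ep\int_{\RR^n}H_{-\ep}(\mM v)\,dx\le c\Theta^q(s/\la)^\ep\mu_\la(B)\quad\text{for }s>0 .
\end{equation}
Outside $5B$ we have $\mM v\le cr^{-n-1}\|v\|_1\le c\Theta\la$. From now on let $s\ge c\Theta\la$. Then $P_sv$ vanishes outside $5B$ by Lemma~\ref{lem_good}, and in particular $|P_sv|\le crs$.

The map $b_s=P_{2s}v-P_sv$ satisfies $\|b_s\|_2\le2K$ and $|\na b_s|\le cs\chi_{U_s}$. It vanishes in $10B\setminus5B$, so its mean oscillations over $10B$ control its averages. From \eqref{P1} and \eqref{init1} we obtain
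\[
\Big(\fint_{10B}|b_s|^m\,dx\Big)^{\frac1m}\le c\Theta^qr\la(s/\la)^\ep .
\]
Next we apply Lemma~\ref{lem_KZ} to the Lipschitz map $b_s$ with the larger deficit $\ep_2$. By \eqref{init1},
\[
\int_{10B}H_{-\ep_2}(\mO(b_s,10B))\,dx\le cs^{-\ep_2}\mu_s(U_s)\le c\Theta^q(\la/s)^{\ep_2-\ep}\int_{10B}H_{-\ep_2}(\la)\,dx .
\]
Since $\ep\le\ep_2/2$, this implies
\[
\fint_{10B}|b_s|\,dx\le c\Theta^qr\la(\la/s)^{\frac{\ep_2}{2q}} .
\]
Define $\vartheta\in(0,1)$ by $\frac12=\vartheta+\frac{1-\vartheta}m$, and put $\beta=\vartheta\ep_2/(2q)$. Interpolation between $L^1$ and $L^m$ gives
\[
\|b_s\|_2\le c\Theta^qr^\gamma\la(\la/s)^{\beta-\ep}\le c\Theta^qr^\gamma\la(\la/s)^{\beta/2}.
\]
As $v-P_sv=\sum_{j\ge0}b_{2^js}$ in $L^2$, the same bound holds for $\|v-P_sv\|_2$. Thus the maps $w_s=P_{s/c}v$ satisfy \eqref{regular}.
\end{proof}

\subsection{Proof of Theorem~\ref{suff}}
(a) Let $\ep=\min\{\ep_1,\beta/2\}$ with $\beta$ from Lemma~\ref{lem_initial}. By \eqref{intrinsic} and \eqref{hyp},
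\[
\la^\ep\iint_{Q^-}H_{-\ep}(\na u)\,dz\le\Theta^3\iint_{Q^-}H(\la)\,dz .
\]
Hence there is a time $t_*\in(t_0,t_1)$ at which Definition~\ref{def_P} applies, $u(t_*)$ is $\ep$-approximable, and
\[
\la^\ep\int_{2B}H_{-\ep}(\na u(t_*))\,dx\le\Theta^3\mu_\la(2B).
\]
Cover $B$ by $c(n)$ balls $B'$ of radius $r/9$ centered in $B$. Then $8B'\Subset2B$. By \eqref{doubling} and Lemma~\ref{lem_initial}, the map $u(t_*)-u(t_*)_{4B'}$ is $(\La,\beta)$-regular on $2B'$ with $\La=c\Theta^{3q}\la$. Since $H_{-1}(s)\le H_{-1}(\la)+\la^{-1-\sigma}H_\sigma(s)$ for $\sigma\ge-1$, we also have
\[
\iint_Q|\mF|\,dz\le c\Theta\la^{-1}\iint_QH(\la)\,dz\le c\Theta^2r^{n+2}\la .
\]
So \eqref{flux} holds on $2B'\times(t_*,t_2)$ after enlarging the constant in $\La$. Proposition~\ref{caccioppoli} gives
\[
\int_{t_*}^{t_2}\!\!\int_{B'}H_\ka(\na u)\,dx\,dt\le c\iint_Q\big(H_\ka(F)+H_\ka(\La)\big)\,dz+cr^{n+2}\La^{2+\ka}.
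\]
By \eqref{intrinsic} and \eqref{hyp}, the right-hand side is at most $c\Theta^c\iint_QH_\ka(\la)\,dz$. Summing over the balls $B'$ proves \eqref{RH}.

(b) Since $p>\frac{2n}{n+2}$, there is $\nu=\nu(n,p)>2$ such that $W^{1,p-\ep}_{\loc}\subset L^\nu_{\loc}$ for all small $\ep$. Put $\beta=1-2/\nu$ and take such an $\ep\le\min\{\ep_1,\beta/2\}$. Let $3B\Subset\Om$ and let $\eta$ be the cutoff for $2B\subset3B$. For almost every $t_1$, the map $v=\eta u(t_1)$ belongs to $W^{1,1}\cap L^\nu$. The classical Poincar\'e inequality and the weak type estimate for the Hardy--Littlewood maximal function give $|U_s|\le c\|\na v\|_1/s$. By \eqref{proj_bounds} and Lemma~\ref{lem_good},
\[
\|v-P_sv\|_2^2\le\int_{U_s}v\cdot(v-P_sv)\,dx ,
\]
and therefore
\[
\|v-P_sv\|_2^2\le\int_{U_s}|v|^2\,dx\le c\|v\|_\nu^2\|\na v\|_1^\beta s^{-\beta}.
\]
Moreover, $\|P_sv\|_\infty=o(s)$ as $s\to\infty$ by \eqref{proj_bounds}. Hence $u(t_1)$ is $(\La,\beta)$-regular on $2B$ for large $\La$, and \eqref{flux} also holds for large $\La$. Proposition~\ref{caccioppoli} with $u_0=0$ gives the claim. \qed

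\section{Proof of Theorem~\ref{main}}
Theorem~\ref{suff} shows that (i) implies (ii). Since $\la^\ep H_{-\ep}(s)\le H(s)+H(\la)$, statement (ii) implies (iii). We now assume (iii) and prove (i). In this proof the constants depend only on $n,p,q$ and the constants in (iii).

The change of variables $u\mapsto r^{-1}u(x_0+rx,r^2t)$ preserves (iii), with $a$ replaced by $a(x_0+r\,\cdot)$ and $K$ by $r^{-\gamma}K$. In each proof below we may thus assume that $B=B_1(0)$. Admissibility then means $\la\le K$.

\subsection{The gradient flow and doubling}
For a ball $D$, let $V(D)$ be the closure of the Lipschitz functions on $D$ in the norm $\|f\|_2+\|\na f\|_p+\|a^{1/q}\na f\|_q$. This space is reflexive. Hence
\[
\mE_D(f)=\int_D\Big(\frac1p|\na f|^p+\frac aq|\na f|^q\Big)\,dx,
\]
extended by $+\infty$ outside $V(D)$, is convex and lower semicontinuous on $L^2(D)$. By \cite[Theorems 3.1, 3.2 and 3.6]{Br}, for $f\in V(D)$ there is a solution of $-u_t\in\partial\mE_D(u)$, $u(0)=f$, with
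\[
\mE_D(u(t))+\int_0^t\|u_t\|_2^2\,ds=\mE_D(f),
\]
and the solution map is nonexpansive in $L^2(D)$. We call $u$ the flow of $f$ in $D$. It is a weak solution to \eqref{model} in the sense of Definition~\ref{def_sol}, and
\begin{equation}\label{flow}
\mE_D(u(t))\le\mE_D(f),\qquad\|u(t)\|_2\le\|f\|_2,\qquad\|u(t)-f\|_2^2\le t\,\mE_D(f).
\end{equation}

\begin{lemma}\label{lem_doubling}
For every admissible pair, $\mu_\la(2B)\le c\mu_\la(B)$. Consequently, \eqref{doubling} holds.
\end{lemma}

\begin{proof}
Let $\la_1$ be the largest number in $(0,\la]$ with $a_B\la_1^{q-p}\le1$. Then $\mu_{\la_1}(B)\le2|B|\la_1^p$. Define $\la_2\le\la_1$ by $\mu_{\la_2}(2B)=\mu_{\la_1}(B)$. Fix a nonzero $\phi\in C_0^\infty(B)$ with $\|\phi\|_2\le1$ and $|\na\phi|\le1$. Let $u$ be the flow of $f=\la_1\phi$ in $2B$, and put $\tau=\la_2^2/\mu_{\la_2}(2B)$.

Since $\mE_{2B}(f)\le\mu_{\la_2}(2B)$, statement (iii) applies at the level $\la_2$ with the times $0,\tau,2\tau$ and $\Theta=2q$. Together with \eqref{flow}, it yields $t\in(\tau,2\tau)$ such that
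\[
\int_B|\na u(t)|^{p+\ka}\,dx\le c\la_2^\ka\la_1^p,\qquad\|u(t)-f\|_2\le2\la_2 .
\]
By the classical Poincar\'e inequality,
\[
\la_1\le c\mO(f,B)\le c\la_2+c(\la_2^\ka\la_1^p)^{\frac1{p+\ka}} .
\]
Hence $\la_1\le c\la_2$, and so $\mu_{\la_1}(2B)\le c\la_1^p$. If $\la_1=\la$, this is the claim. Otherwise it gives $a_{2B}\le c\la_1^{p-q}=ca_B$, which also implies the claim. Inequality \eqref{doubling} follows by iteration and \eqref{growth}.
\end{proof}

\subsection{Iteration over the levels}
\begin{lemma}\label{lem_levels}
There exists $m>2$ such that the implication in Definition~\ref{def_P} holds, with $L=c$, for all admissible pairs and all Lipschitz functions $f$ with $\|f\|_{L^2(2B)}\le K$.
\end{lemma}

\begin{proof}
Fix $m_0\in(2,\infty)$ with $W^{1,p}(B)\subset L^{m_0}(B)$; we will have $m\le m_0$. Let $\bar a=a_{2B}$, and let $j_0\ge1$ and $\de>0$ be constants to be chosen. If $\bar a\la^{q-p}<2^{j_0+1}$, then $\|\na f\|_{L^p(2B)}\le c(j_0)\la$, and the classical Sobolev--Poincar\'e inequality gives the claim. Otherwise choose $\ell>j_0$ with $2^\ell\le\bar a\la^{q-p}<2^{\ell+1}$. For $j_0\le j\le\ell$ define $\la_j\le\la$ by
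\[
T_j:=\bar a\la_j^{q-p}=2^{j-\ell}\bar a\la^{q-p}\in[2^j,2^{j+1}).
\]
Note that $\mu_{\la_j}(2B)=|2B|(1+T_j)\la_j^p$. Put $d_j=2^{-\de j}$, and let $D_j$ be the ball concentric with $B$ of radius $2-\sum_{j<i\le\ell}d_i$. Our choice of $j_0$ will ensure that $B\subset D_j$. For $g\in V(D_j)$ put
\[
E_j(g)=\frac{\mE_{D_j}(\la_jg)}{|2B|T_j\la_j^p}=\frac1{|2B|}\int_{D_j}\Big(\frac{|\na g|^p}{pT_j}+\frac{a|\na g|^q}{q\bar a}\Big)\,dx .
\]
The function $g_\ell=f/\la$ satisfies $E_\ell(g_\ell)\le2$. By downward induction we construct $g_j\in V(D_j)$ with $\|g_j\|_{L^2(D_j)}\le K/\la$ and $E_j(g_j)\le3$, such that
\begin{equation}\label{induction}
E_{j-1}(g_{j-1})\le E_j(g_j)+c_2d_j,\qquad\|g_{j-1}-g_j\|_{L^2(B)}\le c_2d_j .
\end{equation}
The constants $c_2,c_3\ge1$ below do not depend on $\de$ or $j_0$.

Suppose that $g_j$ is given and $j>j_0$. Let $u$ be the flow of $\la_jg_j$ in $D_j$, and put $\tau=d_j^2\la_j^2/\mu_{\la_j}(2B)$. By \eqref{flow}, for $0<t<2\tau$,
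\begin{equation}\label{flow2}
\|u(t)\|_2\le K,\quad\int_{D_j}H(\na u(t))\,dx\le c\mu_{\la_j}(2B),\quad\|u(t)-\la_jg_j\|_2\le cd_j\la_j .
\end{equation}
Cover $D_{j-1}$ by at most $cd_j^{-n}$ balls $B'$ of radius $d_j/2$ centered in $D_{j-1}$. Then $2B'\subset D_j$, the pairs $(B',\la_j)$ are admissible, and $\mu_{\la_j}(2B)\le cd_j^{-c}\mu_{\la_j}(2B')$ by Lemma~\ref{lem_doubling}. Thus (iii) applies to each of these pairs with the times $0,\tau,2\tau$ and $\Theta=cd_j^{-c}$. We sum the resulting inequalities and keep only the $p$-phase on the left. This yields $t\in(\tau,2\tau)$ with
\[
\int_{D_{j-1}}|\na u(t)|^{p+\ka}\,dx\le cd_j^{-c_3}T_j\la_j^{p+\ka}.
\]
Let $g_{j-1}$ be the restriction of $u(t)/\la_j$ to $D_{j-1}$, and fix $\de=\frac{\ka}{(p+\ka)(c_3+1)}$. H\"older's inequality gives
\[
\frac1{T_j}\int_{D_{j-1}}|\na g_{j-1}|^p\,dx\le cd_j^{-c_3}T_j^{-\frac\ka{p+\ka}}\le cd_j .
\]
Since $T_{j-1}=T_j/2$ and the flow does not increase the energy,
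\[
E_{j-1}(g_{j-1})\le E_j(u(t)/\la_j)+\frac1{p|2B|T_j}\int_{D_{j-1}}|\na g_{j-1}|^p\,dx\le E_j(g_j)+c_2d_j .
\]
The $L^2$-bounds follow from \eqref{flow2} and \eqref{flow}. Now fix $j_0$ with $c_2\sum_{j>j_0}d_j\le1$. Then $B\subset D_j$ and $E_j(g_j)\le3$ for all $j\ge j_0$, which closes the induction.

The bound $E_j(g_j)\le3$ implies $\|\na g_j\|_{L^p(B)}\le c2^j$. By \eqref{induction} and the Sobolev embedding,
\[
\|g_j-g_{j-1}\|_{L^2(B)}\le c2^{-\de j},\qquad\|g_j-g_{j-1}\|_{L^{m_0}(B)}\le c2^j .
\]
Interpolation gives $\|g_j-g_{j-1}\|_{L^m(B)}\le c2^{-\de j/2}$ for some $m\in(2,m_0]$ depending only on $\de$ and $m_0$. Also $\|g_{j_0}-(g_{j_0})_B\|_{L^m(B)}\le c$. Summing over $j$, we obtain $\|f-f_B\|_{L^m(B)}\le c\la$.
\end{proof}

\subsection{Final proof of the characterization}
For $K=\infty$, Lemma~\ref{lem_levels} is statement (i). For $K<\infty$ we have to remove the restriction on $\|f\|_{L^2(2B)}$. Let $B=B_1(0)$, $\la\le K$, and let $f$ be Lipschitz with $\int_{2B}H(\na f)\,dx\le\mu_\la(2B)$. Put $X(B')=\|f-f_{B'}\|_{L^2(B')}$.

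Let $B'$ be a ball of radius $\varrho$ with $2B'\subset2B$, and let $\theta\in(0,1)$. By Lemma~\ref{lem_doubling}, there is $c_4\ge1$ with $\mu_\la(2B)\le c_4\theta^{-q}\varrho^{-c_4}\mu_{\theta\la}(2B')$. Put
\[
A=\la^{-1}X(2B')+c_4\theta^{-q}\varrho^{-c_4},\qquad\tilde f=A^{-1}(f-f_{2B'}).
\]
Then $\|\tilde f\|_{L^2(2B')}\le\la\le K$ and $\int_{2B'}H(\na\tilde f)\,dx\le\mu_{\theta\la}(2B')$. Lemma~\ref{lem_levels} for the pair $(B',\theta\la)$ gives
\begin{equation}\label{final}
\Big(\fint_{B'}|f-f_{B'}|^m\,dx\Big)^{\frac1m}\le cA\theta\la\le c\theta X(2B')+c\theta^{1-q}\varrho^{-c_4}\la .
\end{equation}
Consider $S(B')=\varrho^{c_4}X(B')$, with $D=2B$ and $\sigma=2$. Condition (1) of Lemma~\ref{lem_absorb} follows from \eqref{chain}. For a small fixed $\theta$, condition (2) with $R=c\la$ follows from \eqref{final}. Hence $X\le c\la$ on all balls of radius $\frac12$ centered in $B$. We insert this into \eqref{final} for the balls of radius $\frac14$ centered in $B$ and apply \eqref{chain} with $s=m$. This gives $\|f-f_B\|_{L^m(B)}\le c\la$ and proves (i). \qed

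\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary~\ref{cor_examples}]
(a) Let $\la r^\gamma\le1$. If $r\le1$, then $r^\alpha\la^{q-p}\le r^{\alpha-\gamma(q-p)}\le1$. If $r>1$, then $\la\le1$. In both cases $\sup_{2B}H(\cdot,t,\la)\le c\inf_{2B}H(\cdot,t,\la)$. Since $(s/\la)^p\le1+H(z,s)/H(z,\la)$, the hypothesis in Definition~\ref{def_P} implies $\fint_{2B}|\na f|^p\,dx\le c\la^p$. Hence $P(m,L,1)$ holds with some $m>2$.

Next let $w=u(t)$ and $w_h=\psi_h*w$. Then $|\na w_h|\le ch^{-\gamma}\|w\|_2$, so $h^\alpha|\na w_h|^{q-p}$ is bounded as $h\to0$. We compare $a(x,t)$ with its infimum over $B_h(x)$ and use Jensen's inequality. This gives
\[
H_{-\ep}(\na w_h)\le C\,\psi_h*H_{-\ep}(\na w)
\]
locally in $\Om$, with $C$ independent of $h$. Thus almost every slice is $\ep$-approximable. Finally, $u(\overline I)$ is compact in $L^2(\Om)$, so $\sup_t\|u(t)\|_{L^2(B)}\le1$ for all sufficiently small balls. We apply Theorem~\ref{suff}(b) in these balls.

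(b) The hypothesis in Definition~\ref{def_P} implies that
\begin{equation}\label{either}
\fint_{2B}|\na f|^p\,dx\le\la^p\qquad\text{or}\qquad\int_{2B}|\na f|^qa\,dx\le\la^q\int_{2B}a\,dx .
\end{equation}
By H\"older's inequality and the $A_q$ condition, both alternatives give $\fint_{2B}|\na f|\,dx\le c\la$. Hence $P(1,L,\infty)$ holds. For small $\ep$, depending only on $n$, $q$ and the $A_q$ constant, we have $a(\cdot,t)\in A_{q-\ep}$. The Hardy--Littlewood maximal operator is then bounded on $L^{q-\ep}(a\,dx)$, as well as on $L^{p-\ep}$, see \cite[Chapter 7]{Gra}. It dominates the mollifications of $\na u(t)$, so almost every slice is $\ep$-approximable. Theorem~\ref{suff}(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_range}]
(a) The preceding verification of $P(m,L,1)$ works for every finite $K$, with $L$ depending on $K$. Conversely, let $a(x)=\min\{(x_1)_+,1\}^\alpha$, $B=B_r(-re_1)$ and $\la=Kr^{-\gamma}$. For small $r$,
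\[
\frac{\mu_\la(2B)}{\mu_\la(B)}\ge c^{-1}K^{q-p}r^{\alpha-\gamma(q-p)} .
\]
If $q>p+\frac{2\alpha}{n+2}$, this is unbounded, and (iii) fails by Lemma~\ref{lem_doubling}.

(b) Assume (i). Letting $\la\to\infty$ in \eqref{doubling} shows that $a\,dx$ is doubling, so it is positive on all balls. Suppose that $\int_{2B}|\na f|^qa\,dx<\la^q\int_{2B}a\,dx$. Then the hypothesis in Definition~\ref{def_P} holds for $\theta f$ at the level $\theta\la$ when $\theta$ is large, and \eqref{weighted} follows. Conversely, \eqref{weighted} and the classical Sobolev--Poincar\'e inequality cover the two alternatives in \eqref{either}, after decreasing $m>2$ if necessary. The last statement follows from H\"older's inequality.
\end{proof}

\begin{remark}\label{rem_power}
Let $a$ be independent of time, and put
\[
\overline H=\fint_{2B}H(x,\la)\,dx,\qquad h=\frac{H(x,\la)}{\overline H},\qquad G=\frac{H(x,|\na u|)}{\overline H},\qquad y=\frac{|\na u|}\la .
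\]
Suppose that $\fint_{2B}(h^{1+\theta}+h^{-\theta})\,dx\le c$ for some $\theta>0$ and all admissible pairs. This holds for $a\in A_\infty$, because $h$ is a convex combination of $1$ and $a/a_{2B}$. It also holds for the coefficients in Corollary~\ref{cor_examples}(a) when $K<\infty$, because $h$ is then comparable to $1$. We have $G\le h\max\{1,y\}^q$, and $G\ge hy$ if $y\ge1$. By distinguishing whether $G^\de\le y^\ka$ or not, we obtain
\begin{align*}
G^{1+\de}&\le Gy^\ka+h^{1+\theta}+1&&\text{for given $\ka>0$ and small $\de>0$},\\
Gy^\ka&\le G^{1+\de}+h^{-\theta}+1&&\text{for given $\de>0$ and small $\ka>0$}.
\end{align*}
For these coefficients, statement (iii) is therefore equivalent to the same statement with \eqref{RH} replaced by
\[
\frac1{|Q|}\iint_{Q^+}H(z,|\na u|)^{1+\de}\,dz\le c\,\Theta^c\,\overline H^{\,1+\de}
\]
for some $\de>0$.
\end{remark}

\begin{thebibliography}{99}

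\bibitem{ABD} D. Adamadze, A. Kh. Balci and L. Diening, \emph{Variable exponent regularity via Muckenhoupt condition}, arXiv:2608.12095.

\bibitem{ADKO} D. Adamadze, L. Diening, T. Kopaliani and J. Ok, \emph{Double phase meets Muckenhoupt}, arXiv:2601.20736.

\bibitem{Aetal} A. Agazzi, K. Astala, R. Ba\~nuelos et al., \emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311.

\bibitem{AC} P. Auscher and T. Coulhon, \emph{Riesz transform on manifolds and Poincar\'e inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 531--555.

\bibitem{BBK} S. Baasandorj, S.-S. Byun and W. Kim, \emph{Self-improving properties of very weak solutions to double phase systems}, Trans. Amer. Math. Soc. \textbf{376} (2023), 8733--8768.

\bibitem{BF} F. Bernicot and D. Frey, \emph{Riesz transforms through reverse H\"older and Poincar\'e inequalities}, arXiv:1503.02508.

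\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CGK} I. Chlebicka, P. Garain and W. Kim, \emph{Gradient higher integrability of bounded solutions to parabolic double-phase systems}, arXiv:2512.11294.

\bibitem{CM} M. Colombo and G. Mingione, \emph{Regularity for double phase variational problems}, Arch. Ration. Mech. Anal. \textbf{215} (2015), 443--496.

\bibitem{DB} E. DiBenedetto, \emph{Degenerate parabolic equations}, Springer, 1993.

\bibitem{ELM} L. Esposito, F. Leonetti and G. Mingione, \emph{Sharp regularity for functionals with $(p,q)$ growth}, J. Differential Equations \textbf{204} (2004), 5--55.

\bibitem{Gi} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem{Gra} L. Grafakos, \emph{Classical Fourier analysis}, third edition, Springer, 2014.

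\bibitem{Gr} A. Grigor'yan, \emph{The heat equation on noncompact Riemannian manifolds}, Mat. Sb. \textbf{182} (1991), 55--87.

\bibitem{HO} P. H\"ast\"o and J. Ok, \emph{Higher integrability for parabolic PDEs with generalized Orlicz growth}, arXiv:2511.19758.

\bibitem{KZ} S. Keith and X. Zhong, \emph{The Poincar\'e inequality is an open ended condition}, Ann. of Math. (2) \textbf{167} (2008), 575--599.

\bibitem{KOS} B. Kim, J. Oh and A. Sen, \emph{Gradient higher integrability for a general class of degenerate parabolic double phase systems}, arXiv:2611.08291.

\bibitem{KKM} W. Kim, J. Kinnunen and K. Moring, \emph{Gradient higher integrability for degenerate parabolic double-phase systems}, Arch. Ration. Mech. Anal. \textbf{247} (2023), arXiv:2207.06807.

\bibitem{KS1} W. Kim and L. S\"arki\"o, \emph{Gradient higher integrability for singular parabolic double-phase systems}, arXiv:2310.07386.

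\bibitem{KS2} W. Kim and L. S\"arki\"o, \emph{Very weak solutions to degenerate parabolic double-phase systems}, arXiv:2512.15255.

\bibitem{KKLV} J. Kinnunen, R. Korte, J. Lehrb\"ack and A. V. V\"ah\"akangas, \emph{A maximal function approach to two-measure Poincar\'e inequalities}, arXiv:1801.06978.

\bibitem{KLVZ} J. Kinnunen, J. Lehrb\"ack, A. V. V\"ah\"akangas and X. Zhong, \emph{Maximal function estimates and self-improvement results for Poincar\'e inequalities}, arXiv:1705.05072.

\bibitem{KL1} J. Kinnunen and J. L. Lewis, \emph{Higher integrability for parabolic systems of $p$-Laplacian type}, Duke Math. J. \textbf{102} (2000), 253--271.

\bibitem{KL2} J. Kinnunen and J. L. Lewis, \emph{Very weak solutions of parabolic systems of $p$-Laplacian type}, Ark. Mat. \textbf{40} (2002), 105--132.

\bibitem{Le} J. L. Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations \textbf{18} (1993), 1515--1537.

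\bibitem{NT} T.-N. Nguyen and M.-P. Tran, \emph{Revisiting multi-phase variational problems: A Muckenhoupt weight approach}, arXiv:2606.25958.

\bibitem{Oh} J. Oh, \emph{Gradient regularity without gap conditions for parabolic double phase systems with coefficients depending only on time}, arXiv:2611.13529.

\bibitem{SC} L. Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat. Math. Res. Notices (1992), no.~2, 27--38.

\bibitem{SS} A. Sen and J. Siltakoski, \emph{Higher integrability for parabolic double phase equations with an improved gap bound}, arXiv:2606.10590.

\end{thebibliography}

\end{document}
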